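# Deterministic computation of the dimension of a sparse algebraic set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let V be the normalized volume of the Newton polytope of a system of m polynomials in n variables. For integer coefficients of bit length σ, we compute the dimension and Euler characteristic of the complex zero set deterministically in 2^{O(n)}·Õ(mσV^{6.38}) bit operations. Over a finite field of characteristic p, we compute the dimension deterministically in time polynomial in pⁿ, V and the input size. No genericity or smoothness is assumed.

## 1. Introduction

Let F = (f₁,…,f_m) be polynomials in n variables, of degree at most D, with k terms in total. Let Z_F be their zero set in affine space over the algebraic closure, and put dim ∅ = −1. Let Q_F be the convex hull of the exponent vectors of F and the standard simplex Δ_n. Put V = Vol(Q_F), where Vol is normalized by Vol(Δ_n) = 1.

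Always V ≤ Dⁿ, and V can be far smaller. For example, V ≤ D^s if only s distinct nonlinear monomials occur.

### Previous results

**Deterministic, unit cost.** Rojas [R, Theorem 2] gives the bound O(n⁴k M_F^{2.376}V⁵ + nk log(m+n)) on the number of arithmetic operations needed to compute dim Z_F over ℂ. Here M_F is the size of a resultant matrix. For fixed n the main term is O(kV^{7.376}). Generic choices are simulated, following Koiran [K], by integers with exponentially many bits, so this is not a bit complexity bound. (A similar bit bound is asserted in [R], without details, for deciding emptiness.)

**Deterministic, bit cost.** In characteristic zero, the best bound I know for the dimension is Chistov's [C2], which is polynomial in Dⁿ and the input size. In positive characteristic, the best uniform deterministic bound I know is polynomial in D^{n²} and the input size [C1, GH]. The D^{O(n)} algorithm of Giusti and Heintz [GH] is nonuniform or randomized.

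**Randomized.** Herrero, Jeronimo and Sabia [HJS] compute witness sets, and hence the dimension, with a number of operations in ℚ polynomial in n, V and the number of terms.

**Complexity classes.** Andrews, Garg and Schost [AGS] place the problem in the counting hierarchy. This gives no time bound in terms of V.

### New results

The notation Õ hides logarithmic factors.

**Theorem 1.** There is a deterministic algorithm that computes dim Z_F and the topological Euler characteristic χ(Z_F) within

- (a) m·2^{O(n)}·V^{5.38} arithmetic operations and equality tests, for complex coefficients;
- (b) 2^{O(n)}·Õ(mσV^{6.38}) bit operations, for integer coefficients of bit length at most σ.

**Theorem 2.** If F has coefficients in a finite field 𝔽 of characteristic p, then dim Z_F can be computed deterministically in m·p^{O(n)}·V⁵·log^{O(1)}(mV|𝔽|) bit operations.

Theorem 1(b) replaces Dⁿ in Chistov's bound by 2ⁿV, and gives an explicit exponent of V. This exponent, for *bit* operations, is smaller than the exponent for *arithmetic* operations in [R].

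For each fixed p, Theorem 2 is new to my knowledge even for dense systems, where it lowers D^{O(n²)} to D^{O(n)}.

The factor 2^{O(n)} is not optimized, and randomized algorithms avoid it. I do not know whether it can be removed in Theorem 1(b), or whether p^{O(n)} can be replaced by 2^{O(n)} in Theorem 2.

### Method

The difficulty is to make generic choices with small numbers. A perturbation G = (G₁,G₂) fixed in advance is not enough. Indeed, let h = G₁−G₂+1 and F = (h,h). For s ≠ 0, every root of F−sG satisfies h = 1, so no root approaches Z_F.

Our main tool is a test for genericity (Proposition 8). In a one-parameter family of hypersurface arrangements, a parameter that maximizes the signed Euler characteristic of the complement loses no component of any stratum. We compute that Euler characteristic by counting critical points with explicit weights. Theorem 2 uses a different method, based on Cartier operators.

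## 2. Standard facts

Call a lattice polytope P ⊂ ℝ^N_{≥0} *admissible* if it contains Δ_N. Let δ = Vol(P). The following facts hold over any field 𝔽.

**(F1)** For j = O(N), the set jP + [−1,0]^N contains at most 2^{O(N)}δ lattice points. Indeed, the unit cubes attached to these points lie in a translate of (j+2N)P, which has Euclidean volume (j+2N)^Nδ/N!.

Also, a monomial x^a with a ∈ P has degree at most δ, because for a ≠ 0 its degree equals Vol(conv(Δ_N ∪ {a})).

**(F2)** For any polynomials supported in P, the degrees of the components of their affine zero set sum to at most δ. This is Bézout's inequality for the embedding of affine space by the monomials of P, whose image has degree δ.

**(F3)** Let S_j be the space of polynomials supported in jP, and let S = ⊕S_j. Then X = Proj S is the toric variety of P. The locus where the section 1 ∈ S₁ is nonzero is affine N-space.

By theorems of Hochster and Ehrhart [BH, Chapter 6], S is Cohen–Macaulay with Hilbert series h(z)/(1−z)^{N+1}, where deg h ≤ N and h(1) = δ. Thus any ψ₀,…,ψ_N ∈ S₁ without a common zero on X form a regular sequence. This has two consequences.

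- The sections ψ₀,…,ψ_N have no common zero on X if and only if Σψ_iS_N = S_{N+1}.
- If this holds with ψ₀ = 1, then S_{N+1}/Σ_{i≥1}ψ_iS_N ≅ 𝔽[x]/(ψ₁,…,ψ_N), and this space has dimension δ.

For the second statement, note that multiplication by ψ₀ on S/(ψ₁,…,ψ_N) is bijective from degree N on.

A regular triangulation of P has at most δ maximal simplices. It can be computed by gift wrapping, with O(N) scans of the points per simplex. The lattice points in (F1) can then be listed, simplex by simplex, within 2^{O(N)}Õ(δ³) bit operations.

## 3. Counting the roots of a finite system

In this section P ⊂ ℝ^N is admissible, δ = Vol(P), A = P ∩ ℤ^N, and L = dim S_{N+1} ≤ 2^{O(N)}δ. Fix a numbering ι: A → {1,…,|A|}.

**Lemma 3.** In 2^{O(N)}Õ(δ⁵) bit operations one can find w ∈ {0,…,δ}^A with the following property. On each upper face of conv{(a,w_a)}, the points of A that lift into that face are affinely independent.

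*Proof.* For a triangulation 𝒯 of P with vertices in A, let v_𝒯(a) be the total normalized volume of the maximal simplices having a as a vertex. This is the vector used in [GKZ, Chapter 7]. Its entries lie in {0,…,δ} and sum to (N+1)δ.

The number ⟨w,v_𝒯⟩ is (N+1)! times the integral of the 𝒯-piecewise linear interpolant of w. So for generic heights w, the triangulation given by the upper hull is the unique maximizer of ⟨w,v_𝒯⟩.

Put r_a = (δ+1)^{−ι(a)}. By Cramer's rule, a minimal affine dependence λ on A can be scaled to have integer entries of absolute value at most δ. Hence 0 < |⟨λ,r⟩| < 1. For integral w and 0 < η ≤ 1, the heights w ± ηr are therefore generic, and they induce triangulations 𝒯^± that do not depend on η. Letting η → 0 shows that both 𝒯^± maximize ⟨w,v_𝒯⟩.

Start with w = v_𝒯 for the triangulation induced by r, and compute 𝒯^±.

If 𝒯⁺ = 𝒯⁻, stop. For each maximal simplex, all other lifted points lie strictly below its hyperplane, both for w+r and for w−r. The same then holds for w, as required.

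Otherwise v_{𝒯⁺} ≠ v_{𝒯⁻}, by uniqueness of the maximizer. One of these two vectors, w′, differs from w. Since w is itself the vector of a triangulation, ⟨w,w′⟩ ≥ ⟨w,w⟩. Hence

‖w′‖² = ‖w‖² + 2⟨w,w′−w⟩ + ‖w′−w‖² ≥ ‖w‖² + 1.

Replace w by w′ and repeat.

Since ‖w‖² ≤ (N+1)δ², there are at most (N+1)δ² rounds. Each takes N^{O(1)}δ|A| operations on integers of Õ(N|A|) bits. ∎

**Proposition 4.** After a precomputation of 2^{O(N)}Õ(δ⁵) bit operations depending only on P, the following can be done deterministically. Given φ₁,…,φ_N supported in P with finitely many common zeros in ℂ^N, compute the number μ of these zeros, with multiplicity. The cost is 2^{O(N)}δ^{4.38} arithmetic operations. For integer coefficients of bit length σ, it is 2^{O(N)}Õ(σδ^{5.38}) bit operations.

*Proof.* We use a form of Canny's generalized characteristic polynomial [Ca], which also underlies [R].

*A start system with small coefficients.* Take w from Lemma 3 and a prime p with Lδ < p ≤ 2Lδ. Over 𝔽_p(ξ), put

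γ_i = Σ_{a∈A} ι(a)^{i−1} ξ^{w_a} x^a, i = 1,…,N.

We claim that 1,γ₁,…,γ_N have no common zero on X. Such a zero would lie in the orbit of a proper face Γ of P. The sums restricted to a ∈ Γ would then vanish at some x with nonzero coordinates.

Extend the degree in ξ to the algebraic closure of 𝔽_p(ξ). The points a ∈ A∩Γ that maximize w_a + ⟨a,deg x⟩ lift into one upper face. They are thus affinely independent, so there are at most N of them. Taking leading coefficients gives a linear dependence among at most N Vandermonde vectors (ι(a)^{i−1})_{i≤N}. This is impossible, because p > |A|.

By (F3), the matrix of the multiples of 1,γ₁,…,γ_N in S_{N+1} has rank L. A nonzero maximal minor has degree at most Lδ < p in ξ. So we can find, by trial, a value ξ ∈ 𝔽_p that preserves the rank. Substitute this value.

By (F3) again, we can select a basis of S_{N+1} consisting of L−δ products (monomial)·γ_i and δ products (monomial)·1, with all monomials in S_N. Lift the coefficients of the γ_i to {0,…,p−1}. The selected products remain a basis over ℚ. All this fits within the stated precomputation time.

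*The count.* Put ψ_i = (1−s)φ_i + sγ_i and ℓ_τ = Σ τ^{i−1}x_i. In the selected products, replace γ_i by ψ_i and 1 by z−ℓ_τ. Let E_τ(s,z) be the resulting L×L determinant. Its coefficient c(s) of z^δ satisfies c(1) ≠ 0.

Suppose c(s) ≠ 0. By (F3), the first L−δ products are a basis of Σψ_iS_N, and the remaining δ monomials are a basis of ℂ[x]/(ψ). Therefore

E_τ(s,z) = c(s) ∏_ζ (z − ℓ_τ(ζ)),

where ζ runs over the δ roots of ψ, with multiplicity.

Regard these roots as Puiseux series at s = 0. Since φ has finitely many zeros, conservation of multiplicity shows that exactly μ of the roots are bounded.

The lowest nonzero coefficient of E_τ with respect to s is a polynomial in z. Its degree d_τ is the number of roots ζ for which ℓ_τ(ζ) is bounded. If ζ is unbounded, then ℓ_τ(ζ) can be bounded only when ℓ_τ kills the leading coefficient vector of ζ. This happens for at most N−1 values of τ. Hence

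μ = min{d_τ : τ = 1,…,Nδ}.

*Cost.* For each τ, interpolate E_τ from L+1 values of s with c(s) ≠ 0, found among 2L+1 candidates. Each value needs one Schur complement and one characteristic polynomial. These cost O(L^{2.38}) operations, deterministically and over any field [BCS, Chapters 15–16]. This proves the arithmetic bound.

For integer input, the coefficients of E_τ have 2^{O(N)}Õ(δσ) bits. Compute modulo that many small primes, chosen larger than 2L+1 and not dividing c(1). Fast Chinese remaindering then gives the bit bound. ∎

## 4. A test for genericity

Fix n ≥ 1 and an admissible Q ⊂ ℝⁿ with Vol(Q) ≤ V. A *list* is a tuple q = (q₁,…,q_M) of complex polynomials supported in Q, with 2n ≤ M ≤ 4n+1 and

q_i = x_i, q_{n+i} = x_i − 1 for 1 ≤ i ≤ n.

Put U(q) = {x ∈ ℂⁿ : all q_j(x) ≠ 0}. For weights u ∈ ℂ^M, put ω_u = Σ u_j dq_j/q_j. The zeros of ω_u on U(q) correspond to the solutions of the square system

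y_j q_j(x) = 1 (1 ≤ j ≤ M), Σ_j u_j y_j x_i ∂q_j/∂x_i = 0 (1 ≤ i ≤ n).  (1)

This system has N = n+M unknowns. It is supported in the admissible polytope P = Q×Δ_M, whose volume δ is at most 2^N V. Put

B = (V+2)^{N+1}, u\*_j = (B+1)^j.

Then ⟨ρ,u\*⟩ ≠ 0 for every nonzero ρ ∈ ℤ^M with ‖ρ‖_∞ ≤ B. Let **ν(q)** be the number of solutions of (1) for u = u\*, with multiplicity.

We use the following theorem of Franecki–Kapranov and Huh [FK; H, Theorem 1]:

> Let U be a smooth irreducible closed subvariety of (ℂ\*)^M of dimension n. For general u, the form Σu_j dz_j/z_j has exactly (−1)ⁿχ(U) zeros on U, all nondegenerate.

### 4.1 Critical points accumulate on every stratum

For J ⊂ {2n+1,…,M}, put

O_J = {x : q_i(x) ≠ 0 for all i ∉ J}, H_J = {u : u_j = 0 for all j ∈ J}.

Terms of ω_u with zero weight are omitted. The next lemma is an elementary form of a phenomenon known from the theory of characteristic cycles [G].

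**Lemma 5.** Suppose all q_j are nonzero. Let W be an irreducible component of {x ∈ O_J : q_j(x) = 0 for all j ∈ J}. For general u ∈ H_J, there is x ∈ W such that (x,u) lies in the closure of

Λ = {(x,u) : x ∈ U(q), ω_u(x) = 0}.

*Proof.* Since W is a component, there is a chain O_J = W₀ ⊃ W₁ ⊃ … ⊃ W_r = W and there are distinct j₁,…,j_r ∈ J with the following properties. The polynomial q_{j_l} is not identically zero on W_{l−1}, and W_l is a component of W_{l−1} ∩ {q_{j_l} = 0}.

Let W_l° be the set of smooth points of W_l at which q_{j_{l+1}},…,q_{j_r} are all nonzero. It is dense in W_l. Let Λ_l be the set of pairs (x,u) such that

- x ∈ W_l°,
- u_j = 0 for j ∈ J∖{j_{l+1},…,j_r}, and
- ω_u vanishes on T_xW_l.

The forms dx_i/x_i span the cotangent space, so Λ_l is a vector bundle over W_l°. In particular, Λ₀ lies in the closure of Λ.

*Each Λ_l lies in the closure of Λ_{l−1}.* It suffices to treat (x,u) ∈ Λ_l with x general in W_l. Let θ be the normalization map of W_{l−1}, and choose a prime divisor lying over W_l. Near a general point of this divisor there are holomorphic coordinates (z,w), with θ(0,0) = x, such that

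- q_{j_l}∘θ = z^d for some d ≥ 1;
- θ maps {z = 0} locally isomorphically onto W_l;
- θ maps {z ≠ 0} locally isomorphically into W_{l−1}°.

The pullback of ω_u is holomorphic and kills the w-directions at the origin. The pullbacks of the dx_i/x_i span the dual of these directions. So there is a holomorphic correction η(z) of the first n weights, with η(0) = 0, such that the pullback of ω_{u+η(z)} at the point (z,0) equals a(z)dz, with a holomorphic.

Giving q_{j_l} the weight −z·a(z)/d cancels this term. For z ≠ 0 we obtain points of Λ_{l−1}, and they tend to (x,u) as z → 0.

*The projection Λ_r → H_J is dominant.* Take x ∈ W_r°, and choose I such that the x_i with i ∈ I are local coordinates on W at x. For i ∈ I put u_i = x_i and u_{n+i} = 1−x_i. Set all other weights to zero.

The function u_i log z + u_{n+i} log(z−1) has derivative 0 at z = x_i. Its second derivative there is −1/(x_i(1−x_i)) ≠ 0. So x is a nondegenerate zero of ω_u on W. By the implicit function theorem, the image of Λ_r contains a neighbourhood of u in H_J. ∎

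### 4.2 Where critical points can escape

A *family* q_t is a list whose entries are nonzero polynomials in ℂ[t][x], of degree at most n in t. Differentials are taken in x only.

Let 𝔛 be the scheme defined by (1) in the variables (t,x,y,u). The equations determine y and u₁,…,u_n from the other variables. So 𝔛 is smooth and irreducible of dimension M+1. By Lemma 5 with J = ∅, the projection π: 𝔛 → ℂ×ℂ^M to (t,u) is dominant. Let e ≥ 1 be its degree.

Let R_j ∈ ℂ[t,u,z] be the irreducible polynomial with R_j(t,u,q_j) = 0 on 𝔛. Let a_j(t,u) ≠ 0 be the product of its leading and constant coefficients in z. There is a dense open set Ω ⊂ ℂ×ℂ^M over which π is finite étale, all a_j are nonzero, and the roots of each R_j are exactly the values of q_j on the fibre.

It is known that critical points escape only over rational hyperplanes of weights; see Sattelberger and van der Veer [SV]. We need an effective version for families.

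**Lemma 6.** Up to a scalar, every irreducible factor of a_j is either t−c with c ∈ ℂ, or ⟨ρ,u⟩ with ρ ∈ ℤ^M, ‖ρ‖_∞ ≤ B and ρ_j ≠ 0.

*Proof.* Consider a factor that involves u, and a general point (t₁,u⁰) of its zero set. The slice t = t₁ meets Ω. The coefficients of R_j are coprime, so they do not all vanish at (t₁,u⁰).

In this slice choose a line u = u⁰+τu¹ that meets Ω. Let C be the preimage under π of the part of the line inside Ω. It is a smooth curve. As τ → 0, a root of R_j tends to 0 or ∞. So C has a place over τ = 0 at which the orders ρ_i = ord(q_i) satisfy ρ_j ≠ 0.

On C we have Σu_i dq_i/q_i = 0. Taking the residue at this place gives ⟨ρ,u⁰⟩ = 0.

If ρ_i ≠ 0, then |ρ_i| is at most the number of points where q_i = c, for general c, on the component of C containing the place. These points are isolated solutions of (1) together with q_i = c. By (F1), this is a system of N+1 equations of degree at most V+2 in (x,y,τ). Bézout's theorem gives |ρ_i| ≤ B.

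Thus a dense subset of our irreducible hypersurface lies in finitely many hyperplanes of the stated form. The hypersurface is therefore one of them. ∎

**Corollary 7.** For every list q, the number ν(q) is finite and equals (−1)ⁿχ(U(q)).

*Proof.* If some q_j is zero, both sides vanish. Otherwise regard q as a constant family. Then no a_j involves t, so a_j(u\*) ≠ 0 by Lemma 6.

The functions q_j^{±1} generate the coordinate ring of 𝔛 over ℂ[t,u]. They are integral wherever all a_j are nonzero. So π is finite over a neighbourhood of u\*. It is flat there, because source and target are smooth of the same dimension. Hence ν(q) = e.

Finally, q embeds U(q) as a closed subvariety of (ℂ\*)^M, so the quoted theorem gives e = (−1)ⁿχ(U(q)). ∎

### 4.3 The test

Put K = n(N+1)δ.

**Proposition 8.** Let q_t be a family, and let t₀ maximize ν(q_t) over t ∈ {0,…,K}. Let J ⊂ {2n+1,…,M}, and let 𝒲 be an irreducible component of

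{(t,x) : q_j(t,x) = 0 for j ∈ J, q_i(t,x) ≠ 0 for i ∉ J}

that dominates the t-line. Then 𝒲 has a point with t = t₀. Moreover, no entry of q_{t₀} is zero.

*Proof.* **Step 1.** *For every c ∈ ℂ we have ν(q_c) ≤ e, with equality if and only if t−c divides no a_j.*

If t−c divides no a_j, then all a_j(c,u\*) are nonzero by Lemma 6. The argument of Corollary 7 gives ν(q_c) = e.

For arbitrary c, the fibre over (c,u\*) is finite by Corollary 7. Surround its points by small disjoint closed balls in ℂ^N. For (t,u) near (c,u\*), these balls contain exactly ν(q_c) solutions of (1), with multiplicity. So ν(q_c) ≤ e.

If equality holds, the balls contain all solutions for nearby (t,u) ∈ Ω. The roots of each R_j then stay bounded away from 0 and ∞. Hence the ratios of the coefficients of R_j to its leading coefficient, and to its constant coefficient, stay bounded near (c,u\*). As the coefficients are coprime, t−c does not divide a_j.

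**Step 2.** *We have ν(q_{t₀}) = e.*

For u = u\*, system (1) defines a curve in the variables (t,x,y). Its equations are supported in [0,n]×P, which has volume K. By (F2), the curve has degree at most K, and so has at most K places at infinity.

Suppose ν(q_c) < e. By Step 1, ν(q_t) = e for all t ≠ c near c. So some solution goes to infinity as t → c. This gives a place at infinity at which t has the value c.

There are therefore at most K such c, and one of the K+1 candidates attains e. Since e ≥ 1, no entry of q_{t₀} is zero.

**Step 3.** Let u^J be u\* with its coordinates in J replaced by zero. We claim that a_i(t₀,u^J) ≠ 0 for i ∉ J. By Steps 1 and 2, t−t₀ is not a factor of a_i. A factor ⟨ρ,u⟩ has ρ_i ≠ 0, so ⟨ρ,u^J⟩ ≠ 0 by the choice of u\*. This proves the claim.

For all but finitely many t, the component 𝒲 has a point over t that lies on no other component. Its fibre 𝒲_t then contains an irreducible component of the corresponding stratum of q_t.

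By Lemma 5, we can therefore find triples (t,x,u) with (t,x) ∈ 𝒲 and (t,u) → (t₀,u^J), each of which is a limit of points of 𝔛 (ignoring the y-coordinates). By continuity they satisfy R_i(t,u,q_i(t,x)) = 0.

By the claim, the values q_i(t,x) for i ∉ J stay bounded away from 0 and ∞. These values include the coordinates of x. So a subsequence of the points (t,x) converges to a point at which all q_i with i ∉ J are nonzero. This point lies in 𝒲 and has t = t₀. ∎

## 5. Proof of Theorem 1

### Reduction to one stratum

Partition ℂⁿ into 3ⁿ pieces, according to whether each x_i equals 0, equals 1, or is neither. The dimension of Z_F is the maximum over the pieces, and its Euler characteristic is the sum.

Substituting a constant for a variable does not increase V. To see this, let Q′ be the corresponding projection of Q_F. The fibre length is a concave function on Q′, and it is at least 1 at the origin. So the Euclidean volumes satisfy vol(Q_F) ≥ vol(Q′)/n, which says that Vol(Q′) ≤ V.

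It therefore suffices to treat Z = Z_F ∩ T, where T = (ℂ∖{0,1})ⁿ and n ≥ 1. Discard the zero polynomials from F. If none remain, then dim Z = n and χ(Z) = (−1)ⁿ.

### The basic operation

Let q be a list with nonzero entries, and put Y = {x ∈ T : q_j(x) = 0 for all j > 2n}. To *specialize h_t over q* means to compute ν(q,h_t) for t = 0,…,K, and to return h_{t₀} for a maximizing t₀.

For each irreducible component W of Y, Proposition 8 gives two properties.

- **(A)** If h_t(x) is not identically zero on ℂ×W, then h_{t₀} is not identically zero on W.
- **(B)** Suppose that, for infinitely many t, the polynomial h_t has a zero on W that lies on no other component of Y. Then h_{t₀} has a zero on W.

For (A), let J index the equations of Y, and let 𝒲 be the part of ℂ×W where h_t ≠ 0.

For (B), include the index of h_t in J as well. The components through the given zeros lie in ℂ×W. There are finitely many of them, so one dominates the t-line.

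### The algorithm

**1. Reduce to n+1 equations.** For c = 1,…,n+1, construct g_c as follows. Start with g = f₁. For j = 2,…,m, replace g by the specialization of g+tf_j over (x, x−1, g₁,…,g_{c−1}). Let g_c be the final g.

By (A), g_c vanishes identically on a component of T ∩ {g₁ = … = g_{c−1} = 0} only if that component lies in Z. By induction, the part of T ∩ {g₁ = … = g_c = 0} outside Z has dimension at most n−c. Hence

Z = T ∩ {g₁ = … = g_{n+1} = 0}.

**2. Slice.** For r = 1,…,n, let ℓ_r be the specialization of

h_t = 1 + tx₁ + t²x₂ + … + tⁿx_n

over (x, x−1, g₁,…,g_{n+1}, ℓ₁,…,ℓ_{r−1}). Put Z₀ = Z and Z_r = Z_{r−1} ∩ {ℓ_r = 0}.

By (A), ℓ_r vanishes identically on no component of Z_{r−1}. A point x ∈ T is determined by the n roots, with multiplicity, of the polynomial t ↦ h_t(x). So infinitely many points give infinitely many roots, and (B) applies to every component of positive dimension. Consequently

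dim Z_r = max(dim Z − r, −1).

**3. Read off the answer.** Let G_r = (g₁,…,g_{n+1}, ℓ₁,…,ℓ_r). Additivity of χ, inclusion–exclusion and Corollary 7 give

χ(Z_r) = Σ_G (−1)^{n+|G|} ν(x, x−1, G),

where G runs over the subsequences of G_r.

If Z is nonempty, then Z_r is finite and nonempty for r = dim Z, and it is empty for larger r. So dim Z is the largest r with χ(Z_r) ≠ 0, or −1 if there is no such r. The case r = 0 gives χ(Z).

### Cost

Every list has M ≤ 4n+1 entries, so δ and K are at most 2^{O(n)}V. Over all 3ⁿ pieces, the algorithm evaluates ν at most m·2^{O(n)}V times, on systems supported in 2^{O(n)} different polytopes. Each of these systems has finitely many solutions by Corollary 7, so Proposition 4 applies. This proves (a).

Each g_c is a combination of the f_j with integer coefficients at most 2^{O(n)}V. The coefficients of ℓ_r are at most Kⁿ, and the weights u\* have O(n² log(V+2)) bits. For integer input, every instance of (1) therefore has coefficients of bit length σ + (n + log(mV))^{O(1)}. The bit bound in Proposition 4 proves (b). ∎

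## 6. Proof of Theorem 2

Frobenius methods for deciding the vanishing of local cohomology are due to Lyubeznik [L]; see also [KZ]. The contraction of degrees by Cartier operators appears in work of Christol and of Anderson [A]. We combine these ideas on a finite-dimensional complex whose size is controlled by V.

**Proposition 9.** Let g₁,…,g_c ∈ R = 𝔽[x₁,…,x_n] be nonzero and supported in Q = Q_F, with c ≤ n+1. The codimension r of their zero set, with r = ∞ if it is empty, can be computed deterministically with p^{O(n)}V⁴ field operations, including p-th roots.

*Proof.* For α ∈ {0,…,p−1}ⁿ, define additive operators κ_α on 𝔽(x) by

h = Σ_α x^α κ_α(h)^p.

They preserve R and satisfy κ_α(g^p h) = g·κ_α(h). In particular,

κ_α(h/g) = κ_α(hg^{p−1})/g.  (2)

Write g_I = ∏_{j∈I} g_j. Consider the Čech complex 𝒞, with 𝒞^i = ⊕_{|I|=i} R[1/g_I]. Its subcomplex 𝒦, with 𝒦^i = ⊕ R·g_I^{−1}, is the cochain Koszul complex. Let ℰ^i ⊂ 𝒦^i consist of the elements whose numerators are supported in iQ + [−1,0]ⁿ. Then ℰ is a subcomplex. By (F1), its total dimension over 𝔽 is at most 2^{O(n)}V.

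The κ_α commute with the differential, and they preserve 𝒦 by (2). Suppose a numerator in degree i is supported in iQ + [−1−λ, λ]ⁿ. By (2), the numerator of its image is supported in iQ + [−1−λ/p, λ/p]ⁿ. For sufficiently small λ, this set has the same lattice points as for λ = 0. Thus:

(∗) The κ_α preserve ℰ. Any given element of 𝒦 is sent into ℰ by every sufficiently long composition of them.

Call i *nilpotent* if all sufficiently long compositions of the κ_α annihilate H^i(ℰ).

*Every i < r is nilpotent.* Depth sensitivity of the Koszul complex [BH, §1.6] gives H^i(𝒦) = 0. So a cocycle in ℰ^i equals dy for some y ∈ 𝒦^{i−1}. By (∗), all long compositions send this cocycle into dℰ^{i−1}. Since ℰ^i is finite-dimensional, i is nilpotent.

*If r is finite, then r is not nilpotent.* Depth sensitivity gives H^r(𝒦) ≠ 0. We first show that this group injects into H^r(𝒞).

The complex 𝒞 is the union of the Koszul complexes of (g₁^{b₁},…,g_c^{b_c}). Raising one b_j by 1 gives an inclusion of complexes. Its quotient is the Koszul complex of the remaining elements on R/(g_j), shifted by one degree. Those elements generate an ideal of height r−1 in this Cohen–Macaulay ring. So the quotient has no cohomology below degree r, and each inclusion is injective on H^r.

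Now take a cocycle z ∈ 𝒦^r that is not a coboundary in 𝒞. Some κ_α(z) is again not a coboundary. Otherwise κ_α(z) = dy_α for all α, which would give z = d(Σx^α y_α^p).

Iterating, we get an infinite sequence of images of z, none of which is a coboundary in 𝒞. By (∗), the sequence eventually lies in ℰ^r. So r is not nilpotent.

*The computation.* Thus r is the least non-nilpotent index in {0,…,c}, or ∞ if there is none. To test an index i, let E₀ be the space of cocycles in ℰ^i, and put

E_{l+1} = dℰ^{i−1} + Σ_α κ_α(E_l).

These are 𝔽-subspaces, because 𝔽 is perfect. They decrease, and they stabilize within dim ℰ^i steps. The index i is nilpotent exactly when the limit equals dℰ^{i−1}.

Each step costs pⁿ·2^{O(n)}V³ operations. The polynomials g_I^{p−1} have at most p^{O(n)}V terms, by the volume estimate in (F1). They and the matrices of the κ_α can therefore be computed in p^{O(n)}V² operations. ∎

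**Proof of Theorem 2.** We may assume |𝔽| > mV. If necessary, pass to an extension of degree O(log(mV)), constructed deterministically by [S].

Suppose that g₁,…,g_{c−1} are linear combinations of the f_j, and that their zero set Y is nonempty of pure codimension c−1. Initially c = 1 and Y is affine space. By (F2), Y has at most V components.

For (m−1)V+1 distinct values t ∈ 𝔽, form g = Σ t^{j−1}f_j. Whenever g ≠ 0, apply Proposition 9 to (g₁,…,g_{c−1},g).

On a component of Y that is not contained in Z_F, at most m−1 candidates vanish identically. So some candidate raises the codimension if and only if no component of Y lies in Z_F. Since Z_F ⊂ Y, there are three cases.

- If no candidate raises the codimension, then dim Z_F = n−c+1.
- If some candidate gives the empty set, then Z_F is empty.
- Otherwise, take a candidate giving codimension c as g_c, and continue. The new zero set has pure codimension c by Krull's theorem.

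The process stops with c ≤ n+1, after O(nmV) applications of Proposition 9. This gives the stated bound. ∎
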